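\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\FF}{\mathbf F}
\newcommand{\CF}{\mathcal F}
\newcommand{\CH}{\mathcal H}
\newcommand{\CL}{\mathcal L}
\newcommand{\m}{\mathfrak m}
\newcommand{\q}{\mathfrak q}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\res}{\mathrm{res}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Cores}{Cores}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\newcommand{\bid}{{\textstyle\bigcap}}
\newcommand{\ext}{{\textstyle\bigwedge}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\title[Adjoint Euler systems from minors]{Euler systems for adjoint Hilbert
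modular Galois representations as minors of one matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Urban's theorem on the existence of an Euler system of
rank $[F:\Q]$ for the adjoint of a nearly ordinary Hilbert modular form over $F$.
The classes are minors of a single matrix, and the norm relations say that this
matrix becomes block triangular. The original statement needs an extra factor at
the places $v\mid p$ where $F_v$ contains $\mu_p$ and the residual representation
splits. We supply this factor and show by an example that it cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction}

Rubin \cite{Ru} and Perrin-Riou \cite{PR} extended Kolyvagin's notion of an Euler
system to families of elements in exterior powers of Galois cohomology. In
\cite{Ur}, Urban built such a family for the adjoint of a Hilbert modular form,
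out of the congruence modules of its abelian base changes, and tied its bottom
class to the characteristic ideal of the adjoint Selmer group. The aim of this note
is to obtain his theorem from linear algebra and classical facts about $H^1$.

We first fix the setting. The field $F$ is totally real of degree $d$, the prime $p$
is odd, and $d_v=[F_v:\Q_p]$ for $v\mid p$. Let $O$ be the ring of integers of a
finite extension $K/\Q_p$, with uniformizer $\varpi$ and residue field $k$. Let
$\rho_f\colon G_F\to GL_2(O)$ be attached to a cuspidal Hilbert eigenform $f$ that is
nearly ordinary at $p$. As in \cite{Ur}, we assume:
\begin{itemize}
\item[\bf(Irred)] $\bar\rho_f$ is absolutely irreducible;
\item[\bf(Dist)] for $v\mid p$, the two diagonal characters of $\bar\rho_f$ on the
decomposition group $D_v$ are different.
\end{itemize}
Write $T=\ad(\rho_f)$ for the endomorphisms of trace zero. For $v\mid p$, let
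$\CF^+_v\subset\CF^0_v\subset T$ be those that are strictly upper triangular and
upper triangular for the ordinary line, and identify $Gr^0_v=\CF^0_v/\CF^+_v$ with
$O$. Fix a finite set $S$ of finite places containing those above $p$ and those where
$\rho_f$ ramifies. For $v\notin S$, with residue field of order $q_v$ and geometric
Frobenius $\Frob_v$, put $P_v(x)=\det(1-x\,\Frob_v\mid T)$.

For a finite abelian extension $E/F$, let $E^\cyc$ be its cyclotomic
$\Z_p$-extension, let $A_E=O[[\Gal(E^\cyc/F)]]$, and let $S_E$ consist of $S$ and the
finite places ramified in $E$. Put $\Lambda=A_F$. Let $X$ be the Pontryagin dual of
the Selmer group
\[
\ker\Big(H^1(F_S/F^\cyc,T\otimes K/O)\longrightarrow
\bigoplus_{w\mid p}H^1\big(F^\cyc_w,(T/\CF^+_w)\otimes K/O\big)\Big),
\]
where $F_S$ is the largest extension unramified outside $S$ and infinity. Urban
starts from the facts, quoted from the literature (see \cite{Hi,Gr}), that $X$ is
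torsion and that its Fitting ideal is its characteristic ideal, and he calls a
generator $\CL_f^{S,alg}$. We use these facts only to know that $\CL_f^{S,alg}$ is a
non-zero element of $\Fitt_\Lambda(X)$.

Call a place $v\mid p$ \emph{exceptional} if $\mu_p\subset F_v$ and
$\bar\rho_f|_{D_v}$ is a direct sum of two characters. Let $\gamma_v$ generate the
decomposition group $\Gamma_v\subset\Gal(F^\cyc/F)$, let $\epsilon$ be the cyclotomic
character of $D_v$, and set
\[
\delta=\prod_{v\text{ exceptional}}\big(1-\epsilon(\gamma_v)[\gamma_v]\big)\in\Lambda .
\]
Thus $\delta\neq0$, and $\delta=1$ if, for instance, $p$ is unramified in $F$.

The symbol $\bid^d$ denotes Rubin's lattice (see \S\ref{zeta}). Over $\Lambda$,
the lattice $\bid^d$ of a direct sum indexed by $v\mid p$ is the sum of the tensor
products $\bigotimes_v\bid^{a_v}$ with $\sum a_v=d$. We read the map
$\wedge^d\res_p$ of \cite{Ur}, which takes values in one such tensor product, as the
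component $a_v=d_v$ of restriction at $p$.

\begin{thm}\label{main}
Let $\xi\in\Fitt_\Lambda(X)$, for example $\xi=\CL_f^{S,alg}$. There are elements
$Z_E\in\bid^d_{A_E}H^1_\Iw(E,T)$, one for each finite abelian extension $E/F$, such
that
\[
\Cores^{E'}_E(Z_{E'})=\prod_{v\in S_{E'}\setminus S_E}P_v(q_v^{-1}\Frob_v)\cdot Z_E
\qquad\text{for }E\subset E',
\]
and such that $Z_F$ has the following properties.
\begin{itemize}
\item[(i)] Its restriction at $p$ lies in
$\bid^d_\Lambda\bigoplus_{v\mid p}H^1_\Iw(F_v,\CF^0_v)$. In particular,
\[
\wedge^d\res_p(Z_F)\in\bigotimes_{v\mid p}\bid^{d_v}_\Lambda H^1_\Iw(F_v,\CF^0_v).
\]
\item[(ii)] The map
\[
\bigotimes_{v\mid p}\bid^{d_v}_\Lambda H^1_\Iw(F_v,\CF^0_v)\longrightarrow
\bigotimes_{v\mid p}\bid^{d_v}_\Lambda H^1_\Iw(I_v,Gr^0_v)^{D_v/I_v}\cong\Lambda
\]
sends $\wedge^d\res_p(Z_F)$ to $\delta\xi$. In particular, $Z_F\ne0$ if $\xi\neq0$.
\end{itemize}
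\end{thm}

When no place is exceptional, this is the main result of \cite{Ur} (Theorem~2 of the
arXiv version), for all admissible sets of fields at once. Urban states it without
$\delta$ in every case, but in that generality it is false.

\begin{thm}\label{counter}
Let $p=3$ and $F=\Q(\sqrt{15})$, and let $S$ be the set of places dividing $6$. There
are an ordinary form $f$ satisfying {\bf(Irred)} and {\bf(Dist)} with $X=0$, and a
prime $\q\notin S$, with the following property. If $E$ is the maximal abelian
$3$-extension of $F$ unramified outside $\q$, then no pair $(Z_F,Z_E)$ satisfies the
norm relation, {\rm(i)}, and {\rm(ii)} with $\CL_f^{S,alg}$ in place of $\delta\xi$.
\end{thm}

This form has complex multiplication. It satisfies the hypotheses under which Urban's
theorem is stated, though not the auxiliary conditions {\bf(Big)} and {\bf(Indec)}
introduced in \cite[\S2.3]{Ur}. We never use those conditions, and we do not decide
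whether they would allow one to remove $\delta$.

The proof of Theorem~\ref{main} runs as follows. Nearly ordinary cohomology classes
are linear forms on one compact module $Y$. Each prime $v\notin S$ contributes three
generators to $Y$, the coordinates of a cocycle on tame inertia, and three relations,
whose determinant is the Euler factor. We add arbitrary lifts of generators and
relations from the bottom level, and take minors. The only global input is a lower
bound for the rank of $H^1$.

Several of these ideas come from earlier work. The module $Y$ stands in for the
cotangent space of a deformation ring, as in Mazur \cite{Ma}. Producing zeta elements
from linear forms on a cotangent space and an element of a Fitting ideal is Urban's
idea; see also \cite{IKMU}. His proof uses Hida's control theorem and big Galois
representations over every layer of every $E^\cyc$, solvable base change, and the
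surjectivity theorem of Greenberg and Vatsal \cite{GV}. None of these is needed here.
That determinants yield Euler systems is due to Burns and Sano \cite{BS}, whose
construction gives rank $2d$ for $T$; see \cite[\S2.1]{SK} for its expression by
minors, \cite{BB} for a theory with local conditions, and \cite{Sa} for a related
construction from characteristic ideals. That approach rests on the perfectness and
derived base change of cohomology complexes, and reaches Selmer groups through global
duality. We avoid all three, because we never need a complete or independent set of
relations: any relations will do, provided there are the right number of them.

Section~2 introduces $Y$. Section~3 proves Theorem~\ref{main}. Section~4, on which
nothing else depends, proves Theorem~\ref{counter}.

\medskip\noindent{\bf Notations.}
Homomorphisms are continuous, and quotients are taken by closed submodules. We write
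$M^\vee=\Hom_O(M,K/O)$, with rings acting by $(a\lambda)(m)=\lambda(am)$, and $M^*$ for
the linear dual over the ring at hand. On a module over the group algebra of an abelian
quotient of $G_F$, an element $g\in G_F$ acts as $[g]^{-1}$. By Shapiro's lemma,
\[
H^1_\Iw(E,T)=H^1(F,T\otimes A_E),\qquad
H^1(F^\cyc,T\otimes K/O)=H^1(F,T\otimes\Lambda^\vee),
\]
and corestriction is induced by the projection $\pi\colon A_{E'}\to A_E$. Likewise
$H^1_\Iw(F_v,-)=H^1(F_v,-\otimes\Lambda)$, and the same goes for the inertia group $I_v$.

We use Tate's Euler characteristic formulas and local duality
\cite[Chapters VII and VIII]{NSW} in the following form. If $L$ is a lattice or a
$k$-vector space with an action of the relevant Galois group, and $h^i$ is the rank of
$H^i$, then
\begin{align}
h^1(F_{S_E}/F,L)&\ \geq\ \textstyle\sum_{v\mid\infty}\big(\rk L-h^0(F_v,L)\big),
\label{global}\\
h^1(F_v,L)&\ =\ d_v\rk L+h^0(F_v,L)+h^0(F_v,L^*(1))\qquad(v\mid p).\label{local}
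\end{align}

\section{Selmer modules for Hilbert modular forms}

\subsection{The universal module}
Let $R$ be the completed group algebra over $O$ of the maximal abelian pro-$p$ quotient
of $G_F$. It is a compact local ring with residue field $k$. Put $T^-_v=T/\CF^0_v$. The
composition factors of a finite $R$-module $M$ are copies of $k$ with trivial Galois
action, so {\bf(Irred)} and {\bf(Dist)} give
\begin{equation}\label{H0}
H^0(F,T\otimes M)=0,\qquad H^0(F_v,T^-_v\otimes M)=0\quad(v\mid p).
\end{equation}

Fix a set $\Sigma$ of places above $p$ and put $r=2d-\sum_{v\in\Sigma}d_v$. In the main
case $\Sigma$ contains all places above $p$, and $r=d$. Define
\[
\CH(M)=\ker\Big(H^1(F,T\otimes M)\to\bigoplus_{v\in\Sigma}H^1(F_v,T^-_v\otimes M)\Big),
\qquad Y=\CH(R^\vee)^\vee .
\]
No condition is imposed away from $p$.

\begin{lem}\label{rep}
For finite $R$-modules $M$, there is a natural isomorphism $\CH(M)\cong\Hom_R(Y,M)$.
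\end{lem}

\begin{proof}
The functor $\CH$ is left exact by \eqref{H0}. Let $A$ be a finite quotient ring of $R$
and $M$ a finite $A$-module. Each element of $M^\vee=\Hom_A(M,A^\vee)$ carries $\CH(M)$
into $\CH(A^\vee)$, which gives a natural map
\[
\CH(M)\longrightarrow\Hom_A(M^\vee,\CH(A^\vee)).
\]
It is bijective for $M=A^\vee$. Both sides are left exact in $M$, and every $M$ is the
kernel of a map $(A^\vee)^a\to(A^\vee)^b$, so it is always bijective. Pass to the direct
limit over $A$ and dualize.
\end{proof}

We write $\langle c,y\rangle$ for the value at $y\in Y$ of the map attached to a class
$c$. The lemma extends to unions and to countable inverse limits of finite modules.

\subsection{Tame ramification}
For $v\notin S$, let $\tau_v\in I_v$ generate the maximal pro-$p$ quotient of $I_v$, and
let $\varphi_v=\Frob_v^{-1}\in D_v$. Fix a basis of $T$, so that $T\otimes M=M^3$, and put
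\[
s_v=[\tau_v]-1\in R,\qquad
C_v=1-q_v^{-1}[\Frob_v]\,\ad(\rho_f)(\varphi_v)\in M_3(R).
\]
Since $T$ is self-dual, $\det C_v=P_v(q_v^{-1}\Frob_v)$.

\begin{lem}\label{tame}
There are elements $t_v\in Y^3$, for $v\notin S$, with the following properties.
\begin{itemize}
\item[(a)] If $M$ is finite and $s_vM=0$, then $c\in\CH(M)$ is unramified at $v$ if and
only if $\langle c,t_v\rangle=0$.
\item[(b)] $C_vt_v\in s_vY^3$.
\item[(c)] The $t_v$ tend to $0$.
\end{itemize}
\end{lem}

\begin{proof}
If $s_vM=0$, then $I_v$ acts trivially on $T\otimes M$, so $c|_{I_v}$ is a homomorphism,
determined by $c(\tau_v)\in M^3$. Apply this to the tautological classes of the finite
quotients $M$ of $Y/s_vY$. In the limit we obtain an element of $(Y/s_vY)^3$; let $t_v$
be any lift of it. Then $\langle c,t_v\rangle=c(\tau_v)$ whenever $s_vM=0$, which gives
(a). The identity
\[
\varphi_v\cdot c(\tau_v)=c(\varphi_v\tau_v\varphi_v^{-1})=q_v\,c(\tau_v)
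\]
says that $C_vc(\tau_v)=0$, which gives (b). A finite module and a class with
coefficients in it are unramified at almost all places, so (a) implies (c).
\end{proof}

\subsection{Base change}
Let $B_E$ be the completed group algebra over $O$ of the maximal pro-$p$ quotient of
$\Gal(E^\cyc/F)$. It is a quotient of $R$. It is also a direct factor of $A_E$, and the
inclusions $B_E\subset A_E$ commute with $\pi$. A section of
$\Gal(E^\cyc/F)\to\Gal(F^\cyc/F)$ writes each of $A_E$ and $B_E$ as $\Lambda[\Delta]$
for a finite abelian group $\Delta$. We have $B_F=\Lambda$.

Let $Y_E$ be the largest quotient of $Y$ that is a $B_E$-module and in which the
coordinates of $t_v$ vanish for all $v\notin S_E$. By Lemma~\ref{tame}(a), for a finite
$B_E$-module $M$,
\begin{equation}\label{YE}
\Hom(Y_E,M)=\{c\in\CH(M):c\text{ is unramified outside }S_E\}.
\end{equation}
This group is finite for $M=k$, so $Y_E$ is finitely generated. For $v\notin S_E$ the
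element $\Frob_v$ has infinite order in $\Gal(F^\cyc/F)$, so $\det C_v$ is not a zero
divisor in $B_E$. By Lemma~\ref{tame}(b), every map $Y\to B_E$ therefore kills $t_v$.
Hence
\begin{equation}\label{dual}
Y_E^*=\CH(B_E)\subset H^1_\Iw(E,T).
\end{equation}

\begin{lem}\label{rank}
Let $B_E^n\to Y_E$ be surjective. Then $n\geq r$, and an $n\times n$ determinant vanishes
as soon as more than $n-r$ of its rows lie in the kernel.
\end{lem}

\begin{proof}
Let $\chi\colon B_E\to O'$ be given by a character of finite order, with $O'$ the ring of
integers of a finite extension of $K$. By \eqref{YE}, $\Hom(Y_E,O')$ is the kernel of
\[
H^1(F_{S_E}/F,T\otimes O')\longrightarrow\bigoplus_{v\in\Sigma}H^1(F_v,T^-_v\otimes O').
\]
As $\rho_f$ is totally odd, the source has rank at least $2d$ by \eqref{global}. By
\eqref{local} and \eqref{H0}, the term at $v$ has rank $d_v$ unless $D_v$ acts on
$T^-_v\otimes O'$ through $\epsilon$. This excludes only finitely many $\chi$, because
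$D_v$ has open image in $\Gal(E^\cyc/F)$. For all other $\chi$, the module
$Y_E\otimes_\chi O'$ has rank at least $r$, so $n\ge r$ and $\chi$ kills the determinant.
By Weierstrass preparation, an element of $\Lambda[\Delta]$ killed by almost all $\chi$
is zero.
\end{proof}

\section{Minors and Euler systems}

\subsection{Compatible systems of forms}
A \emph{compatible system of rank $n$} is a family of alternating $B_E$-multilinear forms
$z_E\colon Y_E^n\to B_E$ which, viewed as forms on $Y$, satisfy
\begin{equation}\label{norm}
\pi\circ z_{E'}=\prod_{v\in S_{E'}\setminus S_E}P_v(q_v^{-1}\Frob_v)\cdot z_E
\qquad\text{for }E\subset E'.
\end{equation}
These systems form an $R$-module. The next proposition is the heart of the proof.

\begin{prop}\label{key}
Let $y_1,\dots,y_r\in Y_F$ and $\eta\in\Fitt_\Lambda(Y_F/\sum_i\Lambda y_i)$. There is a
compatible system of rank $r$ with $z_F(y_1,\dots,y_r)=\eta$.
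\end{prop}

\begin{proof}
Lift generators of $Y_F$ to $e_1,\dots,e_m\in Y$. Let $J$ consist of the indices
$1,\dots,m$, followed by a block of three indices for each $v\notin S$, in some fixed
order. By Lemma~\ref{tame}(c), the $e_i$ and the coordinates of the $t_v$ define a
continuous map from the product $R^J$ to $Y$. It is onto by Nakayama's lemma. Let $N$ be
its kernel.

Let $J_E\subset J$ be the finite set obtained by deleting the blocks $v\notin S_E$, and
write $x\mapsto x_E$ for the projection $R^J\to B_E^{J_E}$. By the definition of $Y_E$,
we have $Y_E=B_E^{J_E}/N_E$, where $N_E$ is the image of $N$.

By Lemma~\ref{tame}(b), for each $v\notin S$ there are three rows
$n_{v,1},n_{v,2},n_{v,3}\in N$ which, modulo $s_v$, equal $C_v$ in the block $v$ and
vanish elsewhere. Choose any $n_1,\dots,n_{m-r}\in N$. For $x_1,\dots,x_r\in R^J$, define
$z_E(x_1,\dots,x_r)$ to be the determinant of the square matrix whose rows are the images
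in $B_E^{J_E}$ of
\[
x_1,\dots,x_r,\qquad n_1,\dots,n_{m-r},\qquad
n_{v,1},n_{v,2},n_{v,3}\quad(v\in S_E\setminus S).
\]
By Lemma~\ref{rank}, it vanishes if some $(x_i)_E$ lies in $N_E$. So $z_E$ is an
alternating form on $Y_E$.

Apply $\pi$ to the matrix for $E'$. If $v\in S_{E'}\setminus S_E$, then $s_v$ maps to $0$
in $B_E$, so the three rows attached to $v$ become $C_v$ on the diagonal and zero
elsewhere. Deleting the rows and columns attached to these places leaves the matrix for
$E$. This proves \eqref{norm}.

Finally, the Fitting ideal in the statement is generated by the $m\times m$ determinants
whose rows are taken from $N_F$ and from fixed lifts of the $y_i$. Those that omit some
$y_i$ vanish by Lemma~\ref{rank}. Up to sign, the others are the values
$z_F(y_1,\dots,y_r)$ for the various choices of $n_1,\dots,n_{m-r}$. An $R$-linear
combination of the corresponding systems therefore has value $\eta$.
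\end{proof}

\subsection{Zeta elements}\label{zeta}
The total ring of fractions $Q_E$ of $A_E\cong\Lambda[\Delta]$ is
$\mathrm{Frac}(\Lambda)[\Delta]$, a product of fields, and $\pi$ extends to
$Q_{E'}\to Q_E$. For a finitely generated $A_E$-module $H$, Rubin's lattice is
\[
\bid^n_{A_E}H=(\ext^nH^*)^*=
\{x\in Q_E\otimes\ext^nH:\ \Phi(x)\in A_E\text{ for all }\Phi\in\ext^nH^*\}.
\]
Corestriction acts on it through $Q_{E'}\otimes\ext^n$.

\begin{lem}\label{bidual}
Let $n\geq1$. An alternating form $z_E\colon Y_E^n\to B_E$ defines an element
$Z_E\in\bid^n_{A_E}Y_E^*\subset\bid^n_{A_E}H^1_\Iw(E,T)$. If $(z_E)$ is a compatible
system, the $Z_E$ satisfy the norm relations of Theorem~\ref{main}.
\end{lem}

\begin{proof}
Since $Q_E$ is a product of fields, $Q_E\otimes\ext^nY_E^*$ is the space of $Q_E$-valued
alternating $n$-forms on $Y_E$. This defines $Z_E$. For $\Lambda[\Delta]$-modules, duals
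over $\Lambda[\Delta]$ and over $\Lambda$ agree. Hence $Y_E\to Y_E^{**}$ becomes onto over
the discrete valuation ring $\Lambda_{\mathfrak p}$, for each height one prime
$\mathfrak p$ of $\Lambda$. So if $\Phi\in\ext^nY_E^{**}$, then $\Phi(Z_E)$ is a
$\Lambda_{\mathfrak p}$-linear combination of values of $z_E$. It therefore lies in
$\bigcap_{\mathfrak p}\Lambda_{\mathfrak p}[\Delta]=A_E$.

Under \eqref{dual}, corestriction sends a linear form $c$ on $Y$ to $\pi\circ c$. Its
$n$-th exterior power thus sends $z_{E'}$ to $\pi\circ z_{E'}$, and the norm relation is
\eqref{norm}.
\end{proof}

\subsection{Local cohomology at $p$}
For $v\mid p$, let $\mathfrak X_v$ be the Galois group of the maximal abelian pro-$p$
extension of $F_v^\cyc$. A theorem of Iwasawa (\cite[\S12]{Iw}, \cite[\S11.2]{NSW}) states
that $\mathfrak X_v$ is isomorphic to $\Z_p[[\Gamma_v]]^{d_v}$ if $\mu_p\not\subset F_v$,
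and to $\Z_p[[\Gamma_v]]^{d_v}\oplus\Z_p(1)$ if $\mu_p\subset F_v$. Extending scalars to
$\Lambda$ along $\gamma\mapsto[\gamma]^{-1}$, we get a module
\[
U_v\cong\Lambda^{d_v}\oplus\Lambda/(\delta_v),
\]
with $\delta_v=1$ in the first case and $\delta_v=1-\epsilon(\gamma_v)[\gamma_v]$ in the
second. For a finite $\Lambda$-module $M$, and in the limit for $M=\Lambda$ and
$M=\Lambda^\vee$, inflation and restriction give an exact sequence
\begin{equation}\label{infres}
0\to H^1(\Gamma_v,M)\to H^1(F_v,M)\to\Hom_\Lambda(U_v,M)\to0,
\end{equation}
whose first term is $M/([\gamma_v]-1)M$. Thus $H^1(F_v,\Lambda^\vee)=U_v^\vee$, and
$U_v^*$ is $H^1_\Iw(F_v,O)$ modulo torsion. Also
$H^1_\Iw(F_v,O)=H^1_\Iw(I_v,O)^{D_v/I_v}$, because $\Lambda^{I_v}=0$.

Let $u_1,\dots,u_d$ be the union of bases of the summands $\Lambda^{d_v}$. The
isomorphism with $\Lambda$ in Theorem~\ref{main}(ii) is then evaluation at
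$u_1\wedge\dots\wedge u_d$, up to a unit that we absorb into $\xi$.

\subsection{Proof of Theorem~\ref{main}}
Let $\Sigma'$ be the set of non-exceptional places $v\mid p$ with $\mu_p\subset F_v$.

\subsubsection{The main case}\label{maincase}
Take for $\Sigma$ the set of all places above $p$. By \eqref{H0}, the maps
\[
H^1(F_v,\CF^0_v\otimes M)\to H^1(F_v,T\otimes M),\quad
H^1(F_v,Gr^0_v\otimes M)\to H^1(F_v,(T/\CF^+_v)\otimes M)
\]
are injective. By the first injection, a class in $\Hom(Y_F,M)$ restricts to a
well-defined element of $H^1(F_v,\CF^0_v\otimes M)$. Projecting to $Gr^0_v$ and using
\eqref{infres}, we get a natural map $\Hom(Y_F,M)\to\Hom(U_v,M)$, that is, a map
$U_v\to Y_F$. By the second injection, with $M=\Lambda^\vee$, the Selmer group is the
kernel of $Y_F^\vee\to\bigoplus U_v^\vee$. So we have an exact sequence
\begin{equation}\label{UYX}
\bigoplus_{v\mid p}U_v\longrightarrow Y_F\longrightarrow X\longrightarrow0 .
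\end{equation}

Suppose now that $\Sigma'$ is empty, so that $\delta=\prod_v\delta_v$. By \eqref{UYX},
$Y_F/\sum\Lambda u_i$ is an extension of $X$ by a quotient of
$\bigoplus_v\Lambda/(\delta_v)$, so its Fitting ideal contains $\delta\xi$.
Proposition~\ref{key} gives a compatible system of rank $d$ with
\begin{equation}\label{value}
z_F(u_1,\dots,u_d)=\delta\xi,
\end{equation}
and Lemma~\ref{bidual} turns it into elements $Z_E$ satisfying the norm relations.
Property (i) holds because $Z_F\in\bid^dY_F^*$ and $Y_F^*$ restricts into
$\bigoplus_vH^1_\Iw(F_v,\CF^0_v)$. Property (ii) is \eqref{value}.

\subsubsection{The remaining places}
If $\Sigma'$ is not empty, the same argument leaves unwanted factors $\delta_v$ for
$v\in\Sigma'$. To remove them we drop the local condition at these places and then lower
the rank by contraction, as in \cite{Ru,PR}.

For $v\in\Sigma'$, put $W=T/\CF^+_v$ and $V_v=H^1(F_v,W\otimes\Lambda^\vee)^\vee$. We
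claim that $V_v$ is generated by $2d_v$ elements. Since $\bar\rho_f|_{D_v}$ is a
non-split extension of distinct characters, $H^0(F_v,T\otimes k)=0$. As
$\mu_p\subset F_v$, the trace pairing identifies $(W\otimes k)^*(1)$ with
$\CF^0_v\otimes k$. So $h^1(F_v,W\otimes k)=2d_v+1$ by \eqref{local}. Write
$\m=(\varpi,t)$ for the maximal ideal of $\Lambda=O[[t]]$. By \eqref{H0},
$H^0(F_v,W\otimes M)=M^{\Gamma_v}$. This group is $\varpi$-divisible for
$M=\Lambda^\vee$, and is finite and non-zero for $M=\Lambda^\vee[\varpi]$. The cohomology
sequences for multiplication by $\varpi$ and by $t$ now show that
\[
H^1(F_v,W\otimes k)\longrightarrow H^1(F_v,W\otimes\Lambda^\vee[\varpi])[t]
=H^1(F_v,W\otimes\Lambda^\vee)[\m]
\]
is surjective and not injective. The claim follows by Nakayama's lemma.

The inclusion $Gr^0_v\subset W$ gives a surjection $V_v\to U_v$. The inverse image
$V^0_v$ of $\Lambda/(\delta_v)$ has quotient $\Lambda^{d_v}$. It is therefore a direct
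summand generated by $d_v$ elements.

Let $Y'$ and $Y'_E$ be the modules attached to the complement of $\Sigma'$, for which
$r=d+\sum_{v\in\Sigma'}d_v$. Restriction gives maps $V_v\to Y'_F$, and $Y_F^\vee$ is the
inverse image of $\bigoplus_{\Sigma'}U_v^\vee$ under
$(Y'_F)^\vee\to\bigoplus_{\Sigma'}V_v^\vee$. Let $y_{d+1},\dots,y_r\in Y'_F$ be the images
of generators of the $V^0_v$. By duality, $Y'_F/\sum_{i>d}\Lambda y_i$ is the quotient of
$Y_F$ by the image of $\bigoplus_{\Sigma'}\Lambda/(\delta_v)$.

Let $y_1,\dots,y_d\in Y'_F$ lift the images of the $u_i$ in $Y_F$. By \eqref{UYX}, the
Fitting ideal of $Y'_F/\sum_{i\le r}\Lambda y_i$ contains $\delta\xi$.
Proposition~\ref{key} gives a system $(z'_E)$ of rank $r$ with
$z'_F(y_1,\dots,y_r)=\delta\xi$. Lift $y_i$ to $\tilde y_i\in Y'$ and put
\[
z_E=z'_E(\,\cdot\,,\dots,\,\cdot\,,\tilde y_{d+1},\dots,\tilde y_r).
\]
This is a compatible system of rank $d$. As $z'_F$ is alternating, $z_F$ factors through
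$Y_F$, and it satisfies \eqref{value}. We conclude as in \S\ref{maincase}.\qed

\subsection{Uniqueness of the bottom class}
If $X$ is torsion, then (i) and (ii) determine $Z_F$, so any construction with these
properties has the same bottom class as ours. Indeed, \eqref{UYX} shows that $Y_F^*$
injects into $\bigoplus U_v^*$. The kernel of $\res_p$ lies in $Y_F^*$, so it is zero.
Hence (i) forces $Z_F\in Q_F\otimes\ext^dY_F^*$, and the map in (ii) is injective on this
space.

\section{An exceptional place}

We now prove Theorem~\ref{counter}. Take $O=\Z_3$. The field $F=\Q(\sqrt{15})$ has class
number $2$ and fundamental unit $4+\sqrt{15}$. It has one place $v$ above $3$, with
$v^2=(3)$ and $F_v=\Q_3(\mu_3)$. Write $\chi_n$ for the character of $\Q(\sqrt n)$.

\subsection{The form}
The two-dimensional irreducible representation of the dihedral group
$\Gal(\Q(\sqrt[4]2,i)/\Q)$ is induced from a quadratic character of $\Q(\sqrt{-2})$.
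Multiply this character by the Hecke character $(x)\mapsto x^2$, whose $3$-adic avatar is
trivial modulo $3$. The theta series of the product has weight $3$ and level a power of
$2$. It is ordinary at $3$, since $3$ splits in $\Q(\sqrt{-2})$. Let $f$ be its base change
to $F$.

The image of $\bar\rho_f$ is dihedral of order $8$, so {\bf(Irred)} holds. We have
\[
T=T_0\oplus T_1,\qquad T_0=\Z_3(\chi_{-2}),\qquad T_1\otimes k=\chi_{-1}\oplus\chi_2,
\]
and $\CF^0_v=T_0\oplus\CF^+_v$ with $\CF^+_v\subset T_1$. On $D_v$ the representation
$\bar\rho_f$ is a sum of two characters with ratio $\chi_{-1}\neq1$. So {\bf(Dist)} holds
and $v$ is exceptional. Put $H_E=H^1_\Iw(E,T_0)$.

\begin{lem}\label{zero}
We have $X=0$, and $H_F\to U_v^*\cong\Lambda^2$ is an isomorphism.
\end{lem}

\begin{proof}
Take $\Sigma=\{v\}$. Split a class in $\Hom(Y_F,k)$ according to the three characters in
$T\otimes k$ and the action of $\Gal(F/\Q)$. This gives six classes
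$\alpha_n\in H^1(\Q,\FF_3(\chi_n))$, for
\[
n=-2,\ -30,\ -1,\ -15,\ 2,\ 30.
\]
View $\alpha_n$ as an $\FF_3$-valued id\`ele class character of $\Q(\sqrt n)$ that changes
sign under conjugation. It is unramified outside $6$. It is also unramified above $2$,
where all residue fields are $\FF_2$. The class numbers are $1,4,1,2,1,2$, so $\alpha_n$
vanishes if it is unramified above $3$.

For $n=2$ and $n=30$, the field $\Q_3(\sqrt n)$ does not contain $\mu_3$, so the minus part
of its units modulo cubes is a line. This line is spanned by the global unit $1+\sqrt2$,
respectively $11+2\sqrt{30}$. Neither is a local cube, because
$-(1+\sqrt2)^4\equiv1-3\sqrt2\pmod9$ and $11+2\sqrt{30}\not\equiv\pm1\pmod3$. By
reciprocity, $\alpha_2=\alpha_{30}=0$.

By {\bf(Irred)}, the line $\chi_{-1}$ is not the nilpotent line $\CF^+_v\otimes k$, so it
maps isomorphically onto $T^-_v\otimes k$. The local condition then makes $\alpha_{-1}$ and
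$\alpha_{-15}$ trivial above $3$, hence zero. Thus the summand of $Y_F$ attached to $T_1$
vanishes, and $Y_F^*=H_F$.

Suppose that our class lies in $\Hom(X,k)$. By \eqref{infres}, its restriction at $v$ lies
in $H^1(\Gamma_v,k)$, on which $\Gal(F_v/\Q_3)$ acts trivially. So $\alpha_{-30}=0$.
Moreover, the components of $\alpha_{-2}$ at the two places above $3$ are $\lambda$ and
$-\lambda$, where $\lambda\colon\Q_3^\times\to\FF_3$ comes from $\Q_3^\cyc$, so that
$\lambda(3)=0$. The images of $1+\sqrt{-2}$ at these places are $u$ and $3/u$, where
$u\equiv5\pmod9$ is the unit root of $x^2-2x+3$. Reciprocity gives $2\lambda(u)=0$. Since
$u$ is not a cube, $\lambda=0$ and $\alpha_{-2}=0$. (This last step is a case of Gold's
criterion \cite{Go}.)

Hence $X=0$, and $U_v\to Y_F$ is onto. Its kernel is torsion, because $Y_F$ has rank at
least $2$ by Lemma~\ref{rank}. So $Y_F^*=U_v^*$.
\end{proof}

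\subsection{The auxiliary prime}
Reduction modulo $\m$, Kummer theory and the valuation give a map
\[
\ord\colon H^1(F_v,\Lambda)\to H^1(F_v,\FF_3)\cong F_v^\times/F_v^{\times3}\to\FF_3 .
\]
It kills $H^1(\Gamma_v,\Lambda)$, since $H^1(\Gamma_v,\FF_3)$ is spanned by the class of
the unit $\zeta_3$. It is not zero. Indeed, $[\gamma]\mapsto\epsilon(\gamma)[\gamma]$ is an
isomorphism of $D_v$-modules $\Lambda(1)\to\Lambda$ that is the identity modulo $\m$, and
$H^1(F_v,\Lambda(1))$ contains the norm compatible uniformizers $1-\zeta_{3^n}$.

By Lemma~\ref{zero}, $H_F$ therefore has a basis $c_1,c_2$ with $\ord(c_1)=0$ and
$\ord(c_2)\neq0$. The reduction $\bar c_1\in H^1(F,\FF_3(\chi_{-2}))$ is non-zero, as its
image in $\Hom(U_v,k)$ is.

Over $F'=F(\mu_3,\sqrt{-2})$, the class $\bar c_1$ is the Kummer class of a non-cube
$\beta$. The group $\Gal(F'/F)$ acts on $\beta$ modulo cubes through $\chi_6\neq1$. Hence
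$\beta$, $3$ and $4+\sqrt{15}$ are independent modulo cubes in $F'$. Also $i\notin F'$. By
Chebotarev's theorem, $F'$ has a prime of degree one, not dividing $30$, at which
$4+\sqrt{15}$ is a cube, $3$ and $\beta$ are non-cube units, and $-1$ is not a square. Let
$\q$ be the prime of $F$ below it, and write $q,\varphi,\tau$ for
$q_\q,\varphi_\q,\tau_\q$. Then $\bar c_1(\varphi)\neq0$. Since $\varphi$ acts as $1$ on
$T_0$ and as $-1$ on $T_1\otimes k$,
\begin{equation}\label{Pq}
P_\q(q^{-1}\Frob_\q)\in(q-[\Frob_\q])\Lambda^\times .
\end{equation}

Let $E$ be as in Theorem~\ref{counter}. By class field theory, $\Delta=\Gal(E/F)$ is the
$3$-part of $\FF_q^\times/\langle4+\sqrt{15}\rangle$. It is non-trivial and generated by
$\tau$, and $A_E=B_E=\Lambda[\Delta]$. The place $v$ is inert in $E$, because $v^2=(3)$ and
$3$ is not a cube modulo $\q$.

\subsection{Proof of Theorem~\ref{counter}}
Suppose that $(Z_F,Z_E)$ exists, and project it to $T_0$. As $\CL_f^{S,alg}$ is a unit,
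(i), (ii) and Lemma~\ref{zero} show that $Z_F$ is a unit multiple of $c_1\wedge c_2$. By
\eqref{dual} with $\Sigma=\emptyset$, the module $H_E$ is the dual of a direct summand of
$Y_E$. In particular it is reflexive.

A complex conjugation acts as $-1$ on $T_0\otimes M$ for every $R$-module $M$. So each
class has a unique cocycle $c$ vanishing on it. Put $a(c)=c(\varphi)$ and $b(c)=c(\tau)$.
These are linear forms on $H_E$ and on $H_F$, compatible with corestriction. Let
$\sigma=[\tau]^{-1}$, and set
\[
s=1-\sigma,\qquad \Theta=1+\sigma+\dots+\sigma^{q-1}-[\Frob_\q]\in B_E.
\]
The tame relation $\varphi\tau=\tau^q\varphi$ and the equality $\sigma^q=\sigma$ give
$sa=\Theta b$.

Consider the contraction $w=a(Z_E)\in H_E^{**}=H_E$. We have $sw=\Theta\,b(Z_E)$. By the
norm relation and \eqref{Pq}, $\Cores(w)$ is a unit multiple of $\pi(\Theta)\,a(Z_F)$.
Since $\ker\pi=sB_E$, every value of the linear form $w$ becomes, in $B_E/\Theta$, both
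killed by $s$ and divisible by $s$. By Weierstrass preparation in $\Z_3[\Delta][[t]]$, the
element $\Theta$ is not a zero divisor and $B_E/\Theta$ is free over $\Z_3[\Delta]$. In such
a module, only $0$ is both killed by $s$ and divisible by $s$. So $w=\Theta w'$ with
$w'\in H_E$, and $a(Z_F)$ is a unit multiple of $\Cores(w')$.

It follows that the image of $a(Z_F)$ in $F_v^\times/F_v^{\times3}$ is a norm from an
unramified extension of degree divisible by $3$. Hence $\ord(a(Z_F))=0$. But
\[
\ord\big(a(c_1\wedge c_2)\big)=\ord\big(a(c_1)c_2-a(c_2)c_1\big)
=\bar c_1(\varphi)\ord(c_2)\neq0,
\]
a contradiction.\qed

\medskip
The argument of \cite{Ur} does not apply to this field $E$ because, in \S2.2 there, the
local units at $p$ modulo torsion are taken to be free over the group ring. Here the
principal units are cohomologically trivial and their torsion subgroup $\mu_3$ is not, so
the quotient is not free.

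\end{document}
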